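\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}\newcommand{\EE}{\mathbb E}
\newcommand{\Ac}{\mathcal A}\newcommand{\Bc}{\mathcal B}\newcommand{\Dc}{\mathcal D}\newcommand{\Ec}{\mathcal E}\newcommand{\Gc}{\mathcal G}\newcommand{\Hc}{\mathcal H}\newcommand{\Nc}{\mathcal N}\newcommand{\Oc}{\mathcal O}\newcommand{\Rc}{\mathcal R}
\newcommand{\QQ}{\mathbf Q}\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\varepsilon}\newcommand{\f}{\varphi}\newcommand{\z}{\zeta}\newcommand{\s}{\sigma}\newcommand{\D}{\Delta}
\newcommand{\nr}[1]{\Vert #1\Vert}\newcommand{\abs}[1]{\vert #1\vert}\newcommand{\innp}[2]{\langle #1,#2\rangle}
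\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diver}{div}
\newcommand{\stepp}{\par\smallskip\noindent$\bullet$\quad}

\begin{document}

\title{Energy decay for waves with random dissipation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the wave and Klein-Gordon equations on $\R^d$ with a damping carried by a Poisson cloud of balls. Such a damping is present at infinity but vanishes on arbitrarily large regions. For the Klein-Gordon equation in dimension $d\le3$, the mean energy of a localized wave decays like $\exp(-t^{d/(d+3)})$ and the almost sure rate is $\exp(-t/(\ln t)^{3/d})$. Our upper and lower bounds agree up to constants in the exponent. For $d\ge4$ high frequencies dominate, and the exponent $d/(d+3)$ has to be replaced by $1/2$. For the wave equation, the diffusion phenomenon holds almost surely and without loss of regularity. The main tool is a large deviation estimate for the resolvent which is uniform in the frequency.
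\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This paper is about the long time behavior of a damped wave when the dissipation at infinity is distributed at random. The main statements are given in the Euclidean space, and wave guides are treated in the last section.

Let $d\ge1$ and let $\Pi$ be a Poisson point process on $\R^d$ with any intensity $\nu>0$. Given $\alpha>0$, we define the absorption index by
\[
a=\alpha\1_\Oc,\qquad \Oc=\bigcup_{p\in\Pi}B(p,1).
\]
Its mean value is $\bar a=\alpha(1-e^{-\nu\abs{B_1}})$, where $B_R=B(0,R)$. For $m\ge0$ and $U_0=(u_0,u_1)$ in $\Hc=H^1(\R^d)\times L^2(\R^d)$ we consider
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\D u+m^2u+a\,\partial_tu=0&\text{on }\R_+\times\R^d,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1).
\end{cases}
\end{equation}
The energy
\[
E(t)=\int_{\R^d}\abs{\nabla u(t)}^2+m^2\abs{u(t)}^2+\abs{\partial_tu(t)}^2
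\]
satisfies $E'=-2\int a\abs{\partial_tu}^2$, and the question is how fast it goes to $0$.

On a compact domain the decay is exponential under the Geometric Control Condition \cite{RT,BLR}, and it may be only logarithmic otherwise \cite{Leb}. For the Klein-Gordon equation on $\R^d$, Burq and Joly \cite{BJ} proved exponential decay under a uniform version of this condition. They also proved logarithmic decay, with loss of regularity, when the damping is effective on a relatively dense family of balls. For a periodic damping the rate is at least polynomial \cite{Wun}.

When $m=0$ the low frequencies decay slowly and follow a heat equation. For a constant damping the rates go back to \cite{Mat}. Malloug and Royer \cite{MR}, whose paper is our starting point, established this diffusion phenomenon on $\R^d$ and on wave guides when $a$ converges slowly to a positive constant. Exterior domains are treated in \cite{AIK} and (asymptotically) periodic media in \cite{OZP,JR}. Abstract versions are given in \cite{Nis,RTY} and recently in \cite{KLT}.

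These results rely on a damping which is uniformly effective at infinity, or on a uniform resolvent bound. A disordered medium offers neither. Almost surely, $a$ vanishes on balls of any radius. So for $m>0$ the propagator has norm $1$ at all times, and no loss of derivatives can restore a uniform decay. One has to start from a localized wave and weigh the size of the undamped regions against their rarity.

For the heat equation with absorption, this is the classical problem of Brownian motion among Poisson traps. The mean survival probability decays like $\exp(-ct^{d/(d+2)})$ by the theorem of Donsker and Varadhan \cite{DV}, and the almost sure rate is $\exp(-ct/(\ln t)^{2/d})$ by the work of Sznitman \cite{Szn}. For a quantum particle on a lattice with random traps, the exponent $d/(d+3)$ has been predicted in the physics literature, by Parris and by Krapivsky, Luck and Mallick (see \cite{Par,KLM} and the references in the latter). The parabolic proofs use positivity and the principal eigenvalue of a selfadjoint operator. For waves there is no positivity, more damping can give slower decay, and every frequency may contribute. To our knowledge no rate of decay was known for \eqref{wave}.

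\medskip
We fix $r_0\ge1$ and denote by $\Hc_0$ the set of data in $\Hc$ supported in $\overline{B_{r_0}}$. For $m>0$ we set
\[
\Ec(t)=\sup\{E(t)\,:\,U_0\in\Hc_0,\ E(0)\le1\}.
\]

\begin{theorem}[Decay of the mean energy]\label{th-mean}
Let $m>0$.
\begin{enumerate}[\rm(i)]
\item Assume $d\le3$ and let $U_0\in\Hc_0$ be deterministic with $E(0)=1$. There exist $c,C>0$ such that for $t$ large enough
\[
\exp\big(-Ct^{\frac d{d+3}}\big)\le\EE[E(t)]\le\EE[\Ec(t)]\le\exp\big(-ct^{\frac d{d+3}}\big).
\]
\item Assume $d\ge4$. There exist $c,C>0$ such that for $t$ large enough
\[
\exp\big(-C\sqrt{t\ln t}\,\big)\le\EE[\Ec(t)]\le\exp\big(-c\sqrt t\,\big).
\]
\end{enumerate}
In particular, in every dimension,
\[
\lim_{t\to\infty}\frac{\ln\abs{\ln\EE[\Ec(t)]}}{\ln t}=\min\Big(\frac d{d+3},\frac12\Big).
\]
\end{theorem}

Two mechanisms compete. A hole of radius $R$ has probability $e^{-cR^d}$. Its slowest wave has speed $1/R$ and loses a fraction $1/R$ of its energy at each reflection on the surrounding absorbers, so it decays at rate $R^{-3}$. Minimizing $R^d+tR^{-3}$ gives the exponent $d/(d+3)$. On the other hand, a thin channel of length $D$ has probability $e^{-cD}$, and a high frequency wave reflected at its two ends decays at rate $\ln(D)/D$. Channels win when $d\ge4$. The main difficulty is to show that no other configuration, at any frequency, does much better.

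In a typical medium the wave only meets holes of logarithmic size before time $t$. Throughout the paper we set
\[
\beta=\max(1,3/d).
\]

\begin{theorem}[Almost sure energy decay]\label{th-as}
Let $m>0$. There exist deterministic $c,C>0$ such that almost surely, for $t$ large enough,
\[
\exp\Big(-\frac{Ct}{(\ln t)^{3/d}}\Big)\le\Ec(t)\le\exp\Big(-\frac{ct}{(\ln t)^{\beta}}\Big).
\]
\end{theorem}

The two bounds match for $d\le3$. For $d\ge4$ we do not close the logarithmic gaps in Theorems \ref{th-mean} and \ref{th-as}.

We now turn to the massless case. Let $v$ be the solution of
\begin{equation}\label{heat}
\bar a\,\partial_tv-\D v=0,\qquad v(0)=(au_0+u_1)/\bar a .
\end{equation}

\begin{theorem}[Diffusion phenomenon]\label{th-heat}
Let $m=0$ and $0<\kappa<\min(d/4,1/2)$. Almost surely there exists $C\ge0$ such that for all $U_0\in\Hc_0$ and $t\ge1$
\[
\nr{(u-v)(t)}_{L^2}+t^{\frac12}\nr{\nabla(u-v)(t)}_{L^2}+t\nr{\partial_t(u-v)(t)}_{L^2}\le Ct^{-\frac d4-\kappa}\nr{U_0}_{H^1\times L^2}.
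\]
In particular
\[
\lim_{t\to\infty}t^{\frac d2+1}E(t)=\frac d{4\bar a}\Big(\frac{\bar a}{8\pi}\Big)^{\frac d2}\Big|\int_{\R^d}(au_0+u_1)\Big|^2 .
\]
\end{theorem}

None of these results loses a derivative, although the uniform Geometric Control Condition fails.

Section \ref{sec-res} contains the resolvent estimate and the construction of a long-lived mode. The three theorems are proved in Section \ref{sec-decay}. Section \ref{sec-related} deals with wave guides and with the Schr\"odinger equation, and two deterministic lemmas are proved in the appendices.

\section{Resolvent estimates}\label{sec-res}

\subsection{General properties}

We write $\nr\cdot$ and $\nr\cdot_S$ for the norms of $L^2(\R^d)$ and $L^2(S)$. Constants may depend on $d,\nu,\alpha,m$ and $r_0$. A \emph{dyadic} number is an element of $\{1,2,4,\dots\}$. An \emph{$\ell$-cube} is a cube $Q$ of the grid $\ell\Z^d$, and $kQ$ is the concentric cube of side $k\ell$.

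For $L$ dyadic, let $a_L$ be the absorption index built from the periodic configuration $(\Pi\cap[-\frac L2,\frac L2)^d)+L\Z^d$. It coincides with $a$ on $B_{L/2-1}$. In any cube of side $L$ this configuration is a Poisson process.

\begin{theorem}\label{th-res}
Let $\s_0\ge1$. There exists $C>0$ such that, for $n\ge C$ and dyadic $L\ge Cn$, the following holds with probability at least $1-L^de^{-n}$. For all $\z,\s\in\R$ with $\abs\s\le\s_0(1+\abs\z)^{1/2}$ and all $u\in H^2(\R^d)$,
\[
\abs\s\,\nr u\le Cn^\beta\,\nr{(-\D-i\s a_L-\z)u}.
\]
\end{theorem}

Let us first explain how such an estimate gives decay. We have $(u,\partial_tu)=e^{t\Ac}U_0$, where
\[
\Ac=\begin{pmatrix}0&1\\\D-m^2&-a\end{pmatrix}.
\]
We set $P(z)=-\D+m^2+za+z^2$. When $P(z)$ is invertible,
\begin{equation}\label{res-A}
(z-\Ac)^{-1}(f_0,f_1)=(w,zw-f_0),\qquad w=P(z)^{-1}\big(f_1+(a+z)f_0\big).
\end{equation}
For $m>0$ we use the energy norm on $\Hc$, for which $e^{t\Ac}$ is a contraction.

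\begin{proposition}\label{prop-sg}
Let $m\ge m_0>0$, $M\ge1$ and $0\le a\le\alpha$. Assume that $\abs\tau\nr u\le M\nr{P(i\tau)u}$ for all $u\in H^2$ and all real $\tau$ with $\abs\tau\ge m/2$. Then $\nr{e^{t\Ac}}\le e^{\pi/2-ct/M}$, where $c>0$ only depends on $m_0$ and $\alpha$.
\end{proposition}

\begin{proof}
A theorem of Wei \cite[Theorem 1.3]{Wei} says that a contraction semigroup on a Hilbert space with $\sup_{\tau\in\R}\nr{(i\tau-\Ac)^{-1}}\le M'$ satisfies $\nr{e^{t\Ac}}\le e^{\pi/2-t/M'}$. Let $\Lambda=(-\D+m^2)^{1/2}$ and $P=P(i\tau)$. Taking real parts gives
\begin{equation}\label{ell}
\nr{\Lambda w}^2\le\tau^2\nr w^2+\abs{\innp{Pw}w}.
\end{equation}
For $\abs\tau\le m/2$ this bounds \eqref{res-A} uniformly. For $\abs\tau\ge m/2$ the assumption applies to $P$ and $P^*=P(-i\tau)$, so $P$ is invertible. By \eqref{ell} and duality,
\[
\nr{\Lambda P^{-1}}+\nr{P^{-1}\Lambda}\lesssim M,\qquad\nr{\Lambda P^{-1}\Lambda}\lesssim M\abs\tau.
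\]
In \eqref{res-A} we have $zw-f_0=zP^{-1}f_1-P^{-1}(-\D+m^2)f_0$, and hence $\nr{(i\tau-\Ac)^{-1}}\lesssim M$.
\end{proof}

For $m=0$, the same computation with $\Lambda=(1-\D)^{1/2}$ gives $\nr{(i\tau-\Ac)^{-1}}\lesssim M$ on $H^1\times L^2$ when $\abs\tau\ge1$.

We will often use two elementary facts. First, if $q$ is a cube of side $\ell$ and $S\subset q$, the Poincar\'e-Wirtinger inequality gives
\begin{equation}\label{poinc}
\nr\phi_q^2\lesssim\frac{\abs q}{\abs S}\big(\nr\phi_S^2+\ell^2\nr{\nabla\phi}_q^2\big).
\end{equation}
Second, the $1$-cubes split into $3^d$ families on which the restrictions of $a$ are independent. By Hoeffding's inequality, for real $K\in L^1$,
\begin{equation}\label{hoeff}
\PP\Big(\Big|\int K(a-\bar a)\Big|\ge s\Big)\le C\exp\Big(-cs^2\Big/\sum_{1\text{-cubes }q}\nr K_{L^1(q)}^2\Big).
\end{equation}
We call a cube $q$ \emph{sparse} if $\int_qa<\bar a\abs q/2$. An $\ell$-cube is sparse with probability at most $Ce^{-c\ell^d}$.

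\subsection{A multiplier estimate}\label{sec-mult}

We begin the proof of Theorem \ref{th-res}, writing $a$, $\Oc$ and $\Pi$ for the periodized objects. Assume that $\s\ne0$ and
\begin{equation}\label{quasi}
\nr u=1,\qquad(-\D-i\s a-\z)u=\s f,\qquad\nr f\le\delta:=c_*n^{-\beta}.
\end{equation}
We will reach a contradiction, on an event which does not depend on $(\z,\s,u)$, if $c_*\le1$ is small and then $n$ is large. Implicit constants do not depend on $c_*$, and $o(1)$ tends to $0$ uniformly as $n\to\infty$.

For $w$ real, bounded and Lipschitz, we pair the equation with $w^2u$. The damping disappears from the real part:
\begin{equation}\label{real}
\nr{\nabla(wu)}^2=\z\nr{wu}^2+\nr{u\nabla w}^2+\s\Re\innp f{w^2u}.
\end{equation}
With $w=1$ this rules out $\z\le-1$. Let $\lambda=\max(1,\z)^{1/2}$ and $g=(-\D-\z)u=\s(iau+f)$. Using also the imaginary part for $w=1$, we get
\begin{equation}\label{apriori}
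\abs\s+\nr{\nabla u}\lesssim\lambda,\qquad\nr u_\Oc^2\lesssim\delta,\qquad\nr g\lesssim\lambda\delta^{1/2},\qquad\int\abs g\abs u\lesssim\lambda\delta.
\end{equation}
To see the rate $R^{-3}$, we need to know that $\nabla u$ is also small on $\Oc$. The next lemma is proved in Appendix \ref{app-grad}.

\begin{lemma}\label{lem-grad}
Let $N\ge1$. For any union $\Oc$ of unit balls, $u\in H^2$, $\z>0$ and $g=(-\D-\z)u$ we have, with constants depending only on $d$ and $N$,
\begin{align}
\nr{\nabla u}_\Oc&\lesssim\mu\nr u_\Oc+\mu^{-1}\nr g+\mu^{-N}\nr u&&\text{if }\mu\ge\max(2,\z^{1/2}),\label{grad1}\\
\nr{\nabla u}_\Oc&\lesssim\nr u_\Oc+\nr g+\z^N\nr u&&\text{if }\z\le1.\label{grad2}
\end{align}
\end{lemma}

Let $\eta=1/(100d)$. We use \eqref{grad2} if $0<\z<n^{-\eta}$, and otherwise \eqref{grad1} with $\mu=2\max(\lambda,n^{\eta/2})$. For $N$ and $n$ large the last terms are smaller than $\delta^{1/2}$. Since $\int\abs g\abs{\nabla u}\lesssim\lambda\nr u_\Oc\nr{\nabla u}_\Oc+\lambda^2\delta$, we obtain
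\begin{equation}\label{force}
\Phi:=\frac1\z\Big(\lambda\delta+\int\abs g\abs{\nabla u}\Big)\lesssim
\begin{cases}
n^{2\eta}\delta&\text{if }n^{-\eta}\le\z\le n^\eta,\\
\lambda^2\z^{-1}\delta&\text{for all other }\z>0.
\end{cases}
\end{equation}

We now use the Rellich-Morawetz multiplier (see \cite{DK} for its use with a damping which vanishes on a strip). We localize it with a cut-off taken from first passage percolation, which only varies where $u$ is already under control.

Let $\ell\le r$ be dyadic, $k=r/\ell$, and let $\Gc$ be a family of $\ell$-cubes. A \emph{chain} is a sequence of distinct $\ell$-cubes in which consecutive cubes touch. An $r$-cube $\QQ$ is \emph{shielded by $\Gc$} if every chain of $k$ cubes starting in $\QQ$ contains at least $k/2$ cubes of $\Gc$.

\begin{proposition}\label{prop-mult}
Assume $\ell^2\z\ge1$. Let $G=\bigcup_{Q\in\Gc}5Q$ and let $S$ be the union of the $r$-cubes shielded by $\Gc$. Then
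\[
\nr u_S^2\le C_d\nr u_G^2+Cr\Phi,
\]
where $C_d\ge1$ only depends on $d$.
\end{proposition}

\begin{proof}
\stepp Let $\QQ$ be shielded, with center $x_0$. For an $\ell$-cube $Q$, consider the chains from $Q$ to a cube outside $3\QQ$. Let $T(Q)$ be the least number of cubes of such a chain which belong to $\Gc$ and lie in $3\QQ$. Then $T=0$ outside $3\QQ$ and $T\ge k/2$ in $\QQ$. The values of $T$ on two touching cubes differ by at most $1$, and they are equal if neither cube is in $\Gc$.

Let $\chi$ be the convolution of $\min(1,2T/k)$ with a radial mollifier of radius $\ell/2$. Then $\chi$ is supported in $5\QQ$ and $\chi\ge2^{-d}$ on $\QQ$. Moreover $\abs{\nabla\chi}+\ell\abs{\D\chi}\lesssim1/r$, and $\nabla\chi$ vanishes outside $G'=\bigcup_{Q\in\Gc}3Q$.

\stepp For $\phi=\chi u$, integration by parts gives
\[
\z\nr\phi^2=\Re\big\langle(-\D-\z)\phi,\ (x-x_0)\cdot\nabla\phi+\tfrac{d-2}2\phi\big\rangle.
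\]
We have $(-\D-\z)\phi=\chi g-2\nabla\chi\cdot\nabla u-u\D\chi$, so
\[
\z\nr u_\QQ^2\lesssim\int_{5\QQ}\abs g\big(r\abs{\nabla u}+\abs u\big)+\int_{5\QQ\cap G'}\big(\abs{\nabla u}^2+\ell^{-2}\abs u^2\big).
\]
By \eqref{real} with $w=(1-\dist(\cdot,G')/\ell)_+$ we have $\nr{\nabla u}_{G'}^2\le2\z\nr u_G^2+\abs\s\delta$. It remains to sum over $\QQ$.
\end{proof}

\begin{lemma}\label{lem-peierls}
There exist $p_0,c_0>0$ depending only on $d$ with the following property. Assume that for every $Q$ the event $\{Q\notin\Gc\}$ is determined by a Poisson process restricted to $11Q$ and has probability at most $p\le p_0$. Then a given $r$-cube fails to be shielded with probability at most $p^{c_0r/\ell}$.
\end{lemma}

\begin{proof}
This is the usual Peierls argument. There are at most $k^d3^{dk}$ chains to consider. If more than $k/2$ cubes of a chain are not in $\Gc$, then at least $k/(2\cdot11^d)$ of these are congruent modulo $11\ell\Z^d$, and the corresponding events are independent. So the probability is at most $k^d3^{dk}2^kp^{k/(2\cdot11^d)}$.
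\end{proof}

\subsection{Contribution of low and high frequencies}

We say that an $\ell$-cube $Q$ is \emph{controlled} if every segment of length $\ell$ starting in $7Q$ meets $\bigcup_{p\in\Pi}B(p,\frac12)$. Discretizing the endpoints, we see that this fails with probability at most $C\ell^{2d}e^{-c\ell}$. The following lemma is proved in Appendix \ref{app-control}.

\begin{lemma}\label{lem-control}
Given $\ell\ge1$ and $\e>0$, there exists $C$ such that for any configuration, any controlled $\ell$-cube $Q$, $\z\ge0$ and $u\in H^2$,
\[
\nr u_{5Q}^2\le\e\nr u_{11Q}^2+C\big(\nr u_{\Oc\cap11Q}^2+\lambda^{-2}\nr{(-\D-\z)u}_{11Q}^2\big).
\]
\end{lemma}

\stepp\emph{Good cubes.} Let $\e=1/(2C_d^2)$, and let $K\le\ell_0$ be dyadic constants to be chosen. An $\ell_0$-cube is \emph{good} if it is controlled. For dyadic $\ell>\ell_0$, an $\ell$-cube $Q$ is \emph{good} if $7Q$ contains no sparse $(\ell/K)$-cube. Let $G_\ell$ be the union of the $5Q$ for all good $\ell$-cubes $Q$. We claim that
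\begin{equation}\label{good}
\nr u_{G_\ell}^2\le\e+o(1)
\end{equation}
if $\ell=\ell_0$ and $\z\ge0$, and also if $\ell_0<\ell\lesssim n^{1/d}$ and $\z\le4\ell^{-2}$.

In the first case we sum Lemma \ref{lem-control}, applied with $11^{-d}\e$, and use \eqref{apriori}. In the second case let $w=(1-\dist(\cdot,G_\ell)/\ell)_+$. We apply \eqref{poinc} to $wu$ on each $(\ell/K)$-cube, and then \eqref{real}:
\[
\nr{wu}^2\lesssim\delta+(\ell/K)^2\nr{\nabla(wu)}^2\lesssim\delta+K^{-2}(1+\ell^2\delta).
\]
Since $\ell^2\delta=o(1)$, the claim holds for $K$ large. With $K$ fixed, we choose $\ell_0$ so large that for all dyadic $\ell\ge\ell_0$ an $\ell$-cube fails to be good with probability at most $\min(p_0,e^{-c\ell^d})$, for some $c>0$.

\stepp\emph{The event.} Let $\ell_{\max}$ be dyadic, of size $C_1n^{1/d}$. For $\ell_0\le\ell\le\ell_{\max}$ let $r_\ell\ge\ell$ be dyadic, of size $C_2n\ell^{1-d}$. We require:
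\begin{enumerate}[(E1)]
\item all the $\ell_{\max}$-cubes are good;
\item for each dyadic $\ell\in[\ell_0,\ell_{\max}]$, all the $r_\ell$-cubes are shielded by the good $\ell$-cubes.
\end{enumerate}
The condition on a single cube involves a region of diameter $O(n)$, where the periodic configuration is Poisson because $L\ge Cn$. If $C_1$ and then $C_2$ are large, it fails with probability at most $e^{-2n}$, by Lemma \ref{lem-peierls}. Up to periodicity there are $O(L^d\ln n)$ conditions.

\stepp\emph{The contradiction.} If $\z\le4\ell_{\max}^{-2}$, then (E1) and \eqref{good} contradict $\nr u=1$. Otherwise let $\ell$ be the smallest dyadic number with $\ell\ge\max(\ell_0,\z^{-1/2})$. Then $\ell\le\ell_{\max}$ and \eqref{good} holds. By (E2) and Proposition \ref{prop-mult},
\[
1\le\tfrac12+o(1)+Cr_\ell\Phi.
\]
If $\z\notin[n^{-\eta},n^\eta]$, we use \eqref{force}, $\lambda^2/\z\le\ell^2$ and $1\le\ell\lesssim n^{1/d}$ to get
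\[
r_\ell\Phi\lesssim n\ell^{3-d}\delta\lesssim n^\beta\delta=c_*.
\]
This is a contradiction for $c_*$ small. If $\z\in[n^{-\eta},n^\eta]$ and $d\le2$, then $r_\ell\Phi\lesssim n^{1+2\eta-3/2}=o(1)$, which is again a contradiction.

\subsection{Contribution of intermediate frequencies}

We are left with $d\ge3$ and $n^{-\eta}\le\z\le n^\eta$. Here the factor $n^{2\eta}$ in \eqref{force} has to be compensated. We use the fact that at these frequencies a wave cannot stay in a thin set, because of diffraction.

Let $\ell_1$ and $\ell_2$ be dyadic, of sizes $n^\eta$ and $n^{1/10}$. With $\ell$ as above, we have $\ell\le\ell_1$. Let $S$ be the union of the $\ell_1$-cubes shielded by the good $\ell$-cubes. By Proposition \ref{prop-mult}, \eqref{force} and \eqref{good},
\begin{equation}\label{onS}
\nr u_S^2\le C_d\e+o(1).
\end{equation}

\stepp We say that an $\ell_2$-cube $Q$ is \emph{fair} if $5Q$ contains at most $\ell_2^{5/4}$ unshielded $\ell_1$-cubes. An $\ell_1$-cube $\QQ$ is unshielded with probability at most $e^{-c\ell_1}$, and this event is determined by the points in $13\QQ$. With $j=\lceil13^{-d}\ell_2^{5/4}\rceil$, the probability that $Q$ is not fair is therefore at most
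\[
\big((5\ell_2)^de^{-c\ell_1}\big)^j\le\exp(-\ell_2^{5/4}).
\]
Let $r'$ be dyadic, of size $C_3n\ell_2^{-1/4}$. We add a last requirement:
\begin{enumerate}
\item[(E3)] for each dyadic $\ell\in[\ell_0,\ell_1]$, all the $r'$-cubes are shielded by the fair $\ell_2$-cubes.
\end{enumerate}
For $C_3$ large, each of these conditions also fails with probability at most $e^{-2n}$. So (E1)--(E3) hold with probability at least $1-L^de^{-n}$.

\stepp For $Q$ fair let $W_Q=5Q\setminus S$, so that $\abs{W_Q}\le\ell_2^{5/4}\ell_1^d$. We prove that
\begin{equation}\label{thin}
\sum_{Q\text{ fair}}\nr u_{W_Q}^2=o(1),
\end{equation}
by the $TT^*$ argument of Fourier restriction theory. Let $\Theta_s$ be the projection on the frequencies $\xi$ with $\big|\abs\xi-\sqrt\z\big|\le s/\ell_2$. By \eqref{apriori},
\[
\nr{u-\Theta_1u}\le\ell_2\z^{-1/2}\nr g=o(1).
\]
By the decay of the Fourier transform of the measure on the sphere, the kernel of $\Theta_2$ is bounded by $C\ell_2^{-1}\z^{(d-1)/4}\abs{x-y}^{-(d-1)/2}$. Since $\frac{d+1}{2d}\le\frac23$, the Schur test gives
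\[
\nr{\1_{W_Q}\Theta_2}^2=\nr{\1_{W_Q}\Theta_2\1_{W_Q}}\lesssim\ell_2^{-1}\z^{\frac{d-1}4}\abs{W_Q}^{\frac{d+1}{2d}}\lesssim\ell_2^{-1/6}n^{d\eta}=o(1).
\]
Let $\psi$ be a Schwartz function with spectrum in $B_1$ and $\abs\psi\ge1$ on $[-\frac52,\frac52]^d$. Let $\psi_Q=\psi((\cdot-x_Q)/\ell_2)$, where $x_Q$ is the center of $Q$. Then $\psi_Q\Theta_1u$ is in the range of $\Theta_2$, and $\sum_Q\nr{\psi_Q\Theta_1u}^2\lesssim1$. This proves \eqref{thin}.

\stepp We finally apply Proposition \ref{prop-mult} to the family of fair cubes. By (E3), \eqref{onS} and \eqref{thin},
\[
1\le C_d^2\e+o(1)+Cn^{1-\frac1{40}+2\eta}\delta=\tfrac12+o(1).
\]
This contradiction completes the proof of Theorem \ref{th-res}.\qed

\subsection{A long-lived mode}

A real frequency and an error of size $R^{-3}$ would only describe the evolution up to times of order $R^3$. To go much further we need a complex frequency and a far smaller error. After a change of scale, the width $R^{-3}$ is the one found by Nonnenmacher for a strip of the torus \cite{AL}.

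Let $\phi_R$ be the normalized first Dirichlet eigenfunction of $B_R$, extended by $0$, and let $\z_R=\z_1R^{-2}$ be its eigenvalue.

\begin{proposition}\label{prop-hole}
Let $\s(\z)=\sqrt{m^2+\z}$ with $m>0$, or $\s(\z)=1$. Let $R$ be large and $\rho=R^{d+3}$. There is an event $\Omega_R$ of probability at least $e^{-CR^d}$, determined by $\Pi\cap B_{2\rho}$, on which the following holds. We have $a=0$ in $B_R$, and there exist $\z\in\C$ and $\f\in H^2$ supported in $B_\rho$ such that $-\D\f=\z\f$ in $B_R$ and
\[
\abs{\z-\z_R}\lesssim R^{-3},\qquad\nr{\f-\phi_R}\lesssim R^{-1},\qquad\nr{(-\D-i\s(\z)a-\z)\f}\le e^{-R^{d+1}}.
\]
\end{proposition}

\begin{proof}
\stepp Let $s=R^{1/(d+2)}$. We define $\Omega_R$ by three independent conditions:
\begin{enumerate}[(a)]
\item $\Pi$ has no point in $B_{R+1}$;
\item each point of a fixed maximal $1$-separated subset of $\partial B_{R+2}$ is within distance $\frac12$ of $\Pi$;
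\item each $s$-cube contained in $B_{2\rho}\setminus B_{R+3}$ meets $\Pi$.
\end{enumerate}
Their probabilities are at least $e^{-CR^d}$, $e^{-CR^{d-1}}$ and $\frac12$. Let $\Nc(\phi)^2=\nr{\nabla\phi}^2+\nr\phi_\Oc^2$. We apply \eqref{poinc} on cubes of size $O(s)$. We also apply it on cubes of size $O(1)$ along $\partial B_R$, together with the trace theorem. For $\phi\in H_0^1(B_\rho)$ this gives
\begin{equation}\label{wall}
\nr\phi_{B_\rho\setminus B_R}^2\lesssim R\,\Nc(\phi)^2,\qquad\nr\phi_{L^2(\partial B_R)}\lesssim\Nc(\phi).
\end{equation}

\stepp For small $\z\in\C$ let $H_\z=-\D-i\s(\z)a$ on $B_\rho$, with Dirichlet condition. Its form $q$ satisfies $\Re(e^{i\pi/4}q(\phi,\phi))\gtrsim\Nc(\phi)^2$. Let $G$ be the inverse of the Dirichlet operator $-\D$ on $B_R$, extended by $0$. We claim that
\begin{equation}\label{HG}
\nr{H_\z^{-1}-G}\lesssim R.
\end{equation}
Indeed $w=H_\z^{-1}f-Gf$ satisfies
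\[
q(w,\phi)=\int_{B_\rho\setminus B_R}f\bar\phi-\int_{\partial B_R}\partial_n(Gf)\,\bar\phi,
\]
and $\nr{\partial_nGf}_{L^2(\partial B_R)}\lesssim R^{1/2}\nr f$ by scaling. By \eqref{wall} we get $\Nc(w)\lesssim R^{1/2}\nr f$. Since $w$ is harmonic in $B_R$, we have $\nr w_{B_R}^2\lesssim R\nr w^2_{L^2(\partial B_R)}$. A second use of \eqref{wall} gives \eqref{HG}.

\stepp Let $T(\z)=1-\z H_\z^{-1}$, and let $A$ be a large constant. Since $G$ is selfadjoint, on the circle $\abs{\z-\z_R}=AR^{-3}$ we have $\nr{(1-\z G)^{-1}}\lesssim R/A$. By \eqref{HG}, $T(\z)^{-1}$ obeys the same bound. If $T$ were invertible in the whole disk, this bound would hold at $\z_R$ by the maximum principle. This is impossible for $A$ large, since $\nr{T(\z_R)\phi_R}\lesssim1/R$.

As $H_\z^{-1}$ is compact, there exist $\z$ in the disk and $\f$ with $\nr\f=1$ and $H_\z\f=\z\f$. Then $\nr{(1-\z_RG)\f}\lesssim1/R$, so $\nr{\f-\phi_R}\lesssim1/R$ after a change of phase.

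\stepp We pair the equation with $w^2\f$, where $w=(e^{\abs x/R}-e)_+$. This gives
\[
\Nc(w\f)^2\lesssim\abs\z\nr{w\f}^2+\nr{\f\nabla w}^2\lesssim R^{-2}\big(1+\nr{w\f}^2\big).
\]
By \eqref{wall}, $\nr{w\f}_{H^1}\lesssim1$. So the $H^1$ norm of $\f$ outside $B_{\rho/2}$ is $O(e^{-R^{d+2}/2})$, and it remains to cut $\f$ off in this region.
\end{proof}

\section{Energy decay}\label{sec-decay}

In this section $t$ is large and $L$ is the dyadic number in $[4t,8t)$. By finite speed of propagation, for $U_0\in\Hc_0$ the solution up to time $t$ is unchanged if $a$ is replaced by $a_L$. It can also be seen as a solution on the torus $\T_L=\R^d/L\Z^d$.

\subsection{Upper bounds}

We apply Theorem \ref{th-res} with $\s=-\tau$ and $\z=\tau^2-m^2$, and then Proposition \ref{prop-sg}. For $m>0$ and $C\le n\le L/C$ we get
\[
\PP\big(\Ec(t)>e^{\pi-ctn^{-\beta}}\big)\le L^de^{-n}.
\]
Since $\Ec(t)\le1$, the choice $n=t^{1/(1+\beta)}$ gives the upper bounds of Theorem \ref{th-mean}.

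Now take $n=(d+1)\ln L$. For any fixed $m\ge0$, the Borel-Cantelli lemma shows that almost surely, for all large dyadic $L$, the operator with absorption index $a_L$ satisfies
\begin{equation}\label{as-res}
\abs\tau\,\nr{P(i\tau)^{-1}}\le M:=C(\ln L)^\beta\qquad(\tau\in\R\setminus\{0\}).
\end{equation}
With Proposition \ref{prop-sg}, this gives the upper bound of Theorem \ref{th-as}.

\subsection{Lower bound for the mean energy}\label{sec-lower}

We finish the proof of Theorem \ref{th-mean}(i). On $\Omega_R$ we set $z_0=-i\sqrt{m^2+\z}$, so that $\abs{\Re z_0}\lesssim R^{-3}$ and $\nr{P(z_0)\f}\le e^{-R^{d+1}}$. For a solution $u$ of \eqref{wave} we define
\begin{equation}\label{J}
J(t)=\int(\partial_tu+au+z_0u)\f,\qquad\text{so that}\qquad J'=z_0J-\int u\,P(z_0)\f.
\end{equation}
By stationarity, $\EE[E(t)]$ does not change if the data are translated by $Ry$, with $y\in B_{1/2}$ fixed. We choose $y$ so that $J(0)$ is not too small. For small $\xi\in\R^d$ let
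\[
h(\xi)=\int\big(u_1(x)-i\sqrt{m^2-\abs\xi^2}\,u_0(x)\big)e^{x\cdot\xi}\,dx.
\]
Since $U_0\ne0$, we may assume that $h\not\equiv0$, after replacing $u$ by $\bar u$ if necessary. Let $h_k$ be the first non-zero homogeneous term of its Taylor series, of degree $k$.

In $B_1$, the function $\phi_1$ is a multiple of $\int_{S^{d-1}}e^{i\sqrt{\z_1}x\cdot\theta}d\theta$. As $h_k$ does not vanish identically on the sphere, there exists $y\in B_{1/2}$ with $h_k(\nabla)\phi_1(y)\neq0$. By elliptic regularity, $R^{d/2}\f(R\,\cdot)$ tends to $\phi_1$ in $C^\infty_{\rm loc}(B_1)$, uniformly on $\Omega_R$. We expand $\f$ at $Ry$ and $z_0$ in powers of $\z$, and use $\z\f=-\D\f$. For the translated data this gives
\[
J(0)=R^{-\frac d2-k}\big(h_k(\nabla)\phi_1(y)+o(1)\big).
\]
We take $R=t^{1/(d+3)}$. By \eqref{J}, on $\Omega_R$ we have $E(t)^{1/2}\gtrsim\abs{J(t)}\ge e^{-CR^d}$. Since $\PP(\Omega_R)\ge e^{-CR^d}$, the result follows.\qed

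\subsection{Almost sure lower bound}

We finish the proof of Theorem \ref{th-as}. We work on $\T_L$ and set $R=(\e\ln L)^{1/d}$, with $\e>0$ small. Then $\PP(\Omega_R)\ge L^{-1/8}$. By independence and the Borel-Cantelli lemma, almost surely for large $L$, a translate of $\Omega_R$ occurs around a point $x_0$ with $\frac12L^{1/4}\le\abs{x_0}\le L^{1/4}$. The corresponding $\f$ and $z_0$ satisfy $\nr{P(z_0)\f}=O(L^{-\infty})$.

This error is too large for \eqref{J}, and the hole may be in resonance with many others. As in the passage from quasimodes to resonances \cite{TZ}, we first bound the resolvent in the complex domain.

\stepp\emph{There exists $s\in[R^{-3},2R^{-3}]$ such that $\nr{P(z)^{-1}}\le L^C$ when $\abs{z-z_0}=s$.}

Let $C_0\ge1$ be such that $\abs{z_0+im}\le C_0R^{-2}$, and let $\Dc$ be the disk $\abs{z+im}\le4C_0R^{-2}$. Let $\ell$ be dyadic, of size $\theta R$ with $\theta$ small. For each sparse $\ell$-cube $q$ let $e_q=\abs q^{-1/2}\1_q$. Let $\iota$ be the isometry $(c_q)\mapsto\sum c_qe_q$, and
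\[
\tilde P(z)=P(z)+\ell^{-2}\iota\iota^*.
\]
We use the Poincar\'e-Wirtinger inequality on the sparse cubes and \eqref{poinc} on the others. For $\theta$ small and $z\in\Dc$ we get
\[
\Re\big(e^{i\pi/4}\innp{\tilde P(z)\phi}\phi\big)\gtrsim\nr{\nabla\phi}^2+\ell^{-2}\nr\phi^2 .
\]
This bound is stable under conjugation by $e^\psi$ when $\abs{\nabla\psi}\le c/\ell$ (the Combes-Thomas argument). So the entries of the matrix $Y(z)=1-\ell^{-2}\iota^*\tilde P(z)^{-1}\iota$ are $O(e^{-c\dist(q,q')/R})$. The operator $P$ is invertible if and only if $Y$ is, and then
\begin{equation}\label{schur}
P^{-1}=\tilde P^{-1}+\ell^{-2}\tilde P^{-1}\iota Y^{-1}\iota^*\tilde P^{-1},\qquad Y^{-1}=1+\ell^{-2}\iota^*P^{-1}\iota.
\end{equation}

An $\ell$-cube is sparse with probability at most $L^{-c}$. Hence there is a constant $N_0$ such that, almost surely for large $L$, every ball of radius $R^{d+3}$ meets at most $N_0$ sparse cubes. We link two sparse cubes if their distance is at most $R^{d+2}$. The clusters have at most $N_0$ elements, and $Y$ is block diagonal along the clusters up to $O(L^{-\infty})$.

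The determinant of each block is holomorphic and uniformly bounded in $\Dc$. At $z_*=-im+R^{-2}$ we have $\nr{P(z_*)^{-1}}\lesssim R^2$, so by \eqref{schur} these determinants are bounded below at $z_*$. By the Jensen and Harnack inequalities, each of them has $O(1)$ zeros in $\frac34\Dc$, and its modulus is at least $L^{-C}$ at the points of $\frac12\Dc$ whose distance to these zeros is at least $L^{-d-1}$. There are $O(L^d)$ zeros in all, so we can choose a circle which stays that far from all of them. Then \eqref{schur} proves the claim.

\stepp\emph{An exact vector-valued mode.} Let $W(z)=P(z)^{-1}(a+z+z_0)\f$. On the circle we have $(z-z_0)W(z)=\f+O(L^{-\infty})$. For $k\ge0$ we set
\[
V_k=\frac1{2i\pi}\int_{\abs{z-z_0}=s}\Big(\frac{z-z_0}s\Big)^kW(z)\,dz.
\]
By Bessel's inequality, $V=(V_k)_{k\ge0}$ is equal to $(\f,0,0,\dots)+O(L^{-\infty})$ in $L^2(\T_L;\ell^2(\N))$. Since $P(z)W(z)$ is a polynomial in $z$, we have
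\[
(-\D+m^2+aZ+Z^2)V=0,\qquad\text{where}\quad(ZV)_k=z_0V_k+sV_{k+1}.
\]
In particular $\abs{\D V}\lesssim\abs V$ pointwise and $\nr V_{H^2}\lesssim1$. If we replace $(z_0,\f)$ by $(Z,V)$ in \eqref{J}, we now have exactly $J'=ZJ$. Since $\nr{e^{-tZ}}\le e^{Ct/R^3}$, for $u_0=0$ we obtain
\begin{equation}\label{JV}
E(t)^{1/2}\gtrsim e^{-Ct/R^3}\Big\Vert\int u_1V\Big\Vert_{\ell^2(\N)}.
\end{equation}

\stepp\emph{The mode is visible from the origin.} We use the Carleman estimate of \cite[Lemma 3.15]{BK} (for $d=1$, Gronwall's lemma would be enough). There exist $C_1,C_2,C_3\ge1$ and a function $w$ on $B_{10}$, with $\abs x/C_1\le w(x)\le C_1\abs x$, such that for $\gamma>C_2$ and $\phi\in C_0^\infty(B_{10}\setminus\{0\})$
\[
\gamma^3\int w^{-1-2\gamma}\abs\phi^2\le C_3\int w^{2-2\gamma}\abs{\D\phi}^2.
\]
Let $X=C_1^2L^{1/4}$. Let $\chi$ be a cut-off equal to $1$ on $\{1\le\abs x\le8X\}$ and supported in $\{\frac12\le\abs x\le9X\}$. We apply the estimate to each $(\chi V_k)(X\,\cdot)$ and sum over $k$. For $\gamma=CX^{4/3}$ the term $\chi\D V$ is absorbed. Since $\f$ is supported in $\{1\le\abs x\le2L^{1/4}\}$, what remains is
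\[
(C_1/2)^{2\gamma}\lesssim(2C_1X)^{2\gamma}\nr V_{H^1(B_1)}^2+(C_1/8)^{2\gamma}.
\]
Thus $\nr V_{H^1(B_1)}\ge e^{-\sqrt L}$. By interpolation with the $H^2$ bound, $\nr V_{H^{-d}(B_1)}\ge e^{-C\sqrt L}$. The embedding $H_0^d(B_1)\subset L^2(B_1)$ is Hilbert-Schmidt, so some normalized $u_1\in L^2(B_1)$ satisfies $\nr{\int u_1V}_{\ell^2(\N)}\gtrsim e^{-C\sqrt L}$. As $\sqrt L\ll t/R^3$, the theorem follows from \eqref{JV}.\qed

\subsection{Contribution of thin channels}

We finish the proof of Theorem \ref{th-mean}(ii). We detect a slowly decaying mode by a trace argument, in the spirit of \cite{SZ}. As in \cite{HSW}, an alternating sum isolates the paths which touch two given obstacles.

We work on $\T_L$. By a partition of unity subordinate to $O(L^d)$ unit balls, and by stationarity,
\begin{equation}\label{part}
\EE\big[\nr{e^{t\Ac}}^2\big]\lesssim L^{2d}\,\EE[\Ec(t)].
\end{equation}
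Let $D=\sqrt{t\ln t}$. Consider a configuration with no point within distance $5$ of the segment $[0,De_1]$, and two points $p_1\in B(0,1)$ and $p_2\in B(De_1,1)$. For $I\subset\{1,2\}$ let $\Ac_I$ be the generator obtained by adding the points $p_i$, $i\in I$.

\begin{lemma}\label{lem-channel}
There exists $A>0$ such that, for $t$ large, one of the four operators $\Ac_I$ has an eigenvalue with real part at least $-2\gamma$, where $\gamma=A\ln(t)/D$.
\end{lemma}

The lemma gives $\sum_I\nr{e^{t\Ac_I}}^2\ge e^{-4AD}$. For each $I$, consider the event that the channel contains exactly one point in each of the balls indexed by $I$, and no other point. It has probability at least $e^{-CD}$, and conditionally on it the $p_i$ are uniform and independent of the rest. Averaging, we get $\EE[\nr{e^{t\Ac}}^2]\ge e^{-CD}$. With \eqref{part}, this proves Theorem \ref{th-mean}(ii).

\begin{proof}[Proof of Lemma \ref{lem-channel}]
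\stepp Let $\chi_i=\1_{B(p_i,1)}$ and $D'=\abs{p_1-p_2}-2$. For $s\in[0,1]^2$, let $\Ac_s$ and $P_s$ correspond to the absorption index $a_\emptyset+\alpha(s_1\chi_1+s_2\chi_2)$. For $\Re z>0$, interior regularity shows that $\chi_1P_s(z)^{-1}\chi_2$ maps $L^2$ to $L^\infty$. It is therefore Hilbert-Schmidt, with bounds which are locally uniform in $z$ and do not depend on $t$. We set
\[
\Xi(z)=\alpha^2z^2\int_{[0,1]^2}\tr\big(\chi_1P_s(z)^{-1}\chi_2P_s(z)^{-1}\chi_1\big)\,ds.
\]
Let $N=d+1$, $\Rc=(z-\Ac_s)^{-1}$ and $\Bc_i=\operatorname{diag}(0,\alpha\chi_i)$. By comparison with the undamped resolvent, $\Rc$ belongs to the Schatten class $\mathcal S_N$, and $\nr\Rc_{\mathcal S_N}^N\lesssim L^d$ at $z=1$. We have
\[
\partial_{s_1}\partial_{s_2}\tr\Rc^N=N\sum_{j=0}^N\tr\big(\Bc_1\Rc^{j+1}\Bc_2\Rc^{N-j+1}\big)=\frac{(-1)^N}{(N-1)!}\tr\partial_z^N\big(\Bc_1^{1/2}\Rc\Bc_2\Rc\Bc_1^{1/2}\big).
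\]
The lower right entry of $\Rc$ is $zP_s(z)^{-1}$. We integrate in $s$ and use the theorems of Lidskii and Weyl \cite{Sim}. With eigenvalues counted with multiplicity,
\begin{equation}\label{trace}
\frac{(-1)^N}{(N-1)!}\,\Xi^{(N)}(z)=\sum_I(-1)^{\abs I}\sum_{\mu\in\operatorname{Sp}\Ac_I}(z-\mu)^{-N},\qquad\sum_{\mu\in\operatorname{Sp}\Ac_I}\abs{1-\mu}^{-N}\lesssim L^d.
\end{equation}

\stepp For real $z\ge1$, the kernel of $P_s(z)^{-1}$ is symmetric, positive and smaller than that of $(-\D+z^2)^{-1}$. Hence
\begin{equation}\label{Xi-up}
0\le\Xi(z)\lesssim z^{2N}e^{-2D'z}.
\end{equation}
For a lower bound at $z=D$ we use the Feynman-Kac formula. Let $x\in B(p_1,1)$ and $y\in B(p_2,1)$. With probability bounded below, a Brownian bridge from $x$ to $y$ of duration $\theta\in[\frac14,1]$ stays within distance $1$ of its mean. It then avoids the support of $a_\emptyset$ and spends a time $O(1/D)$ in the two balls. So
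\[
P_s(D)^{-1}(x,y)\gtrsim\int_{1/4}^1e^{-\theta D^2-\frac{\abs{x-y}^2}{4\theta}}\,d\theta\gtrsim D^{-1}e^{-D\abs{x-y}}.
\]
The pairs $(x,y)$ with $\abs{x-y}\le D'+2/D$ have measure at least $cD^{-2d}$, which gives
\begin{equation}\label{Xi-low}
\Xi(D)\gtrsim D^{-2d}e^{-2D'D}.
\end{equation}

\stepp Assume that the conclusion fails. For $\Re z\ge-\gamma$, every eigenvalue $\mu$ then satisfies $\abs{1-\mu}\lesssim t\abs{z+2}\abs{z-\mu}$. We integrate \eqref{trace} $N$ times from $z=1$. This extends $\Xi$ holomorphically to this half-plane, with $\abs{\Xi(z)}\lesssim t^{N+d}\abs{z+2}^{2N}$.

The function $F(z)=e^{2D'z}(z+2)^{-2N}\Xi(z)$ is of exponential type. It is bounded on the real half-axis by \eqref{Xi-up}, and $\abs F\lesssim t^{N+d}e^{-2\gamma D'}$ on the line $\Re z=-\gamma$. We apply the Phragm\'en-Lindel\"of principle in the two quadrants, and then in the half-plane. The last bound therefore holds at $z=D$. For $A$ large this contradicts \eqref{Xi-low}.
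\end{proof}

\subsection{Comparison with the heat equation}

We prove Theorem \ref{th-heat}. Here $m=0$, we work on $\R^d$ with $a=a_L$, and \eqref{as-res} holds. Let $\theta=\min(d/4,1/2)-\kappa$, $F=au_0+u_1$ and $P_0(z)=-\D+\bar az$. The Laplace transforms of $u$ and of the solution $v$ of \eqref{heat} are
\begin{equation}\label{lapl}
\hat u(z)=P(z)^{-1}(F+zu_0),\qquad\hat v(z)=P_0(z)^{-1}F.
\end{equation}

\stepp\emph{Reduction to low frequencies.} On $H^1\times L^2$ we have $\nr{e^{t\Ac}}\lesssim1+t$. Let $\Rc(z)=(z-\Ac)^{-1}$. By \eqref{as-res}, \eqref{res-A}, the remark after Proposition \ref{prop-sg} and a Neumann series,
\[
\nr{\Rc(z)}\lesssim\frac M{\min(1,\abs{\Im z})}\qquad\text{if }z\neq0\text{ and }\abs{\Re z}\le\frac cM\min(1,\abs{\Im z}).
\]
By the Plancherel theorem, $\Rc(1+i\tau)U$ and $\Rc(1+i\tau)^*U$ have norm $O(\nr U)$ in $L^2(d\tau)$. By the resolvent identity, the following integral is then weakly absolutely convergent and can be moved from $\Re z=1$ to the contour $\Gamma$. With $N=2d+4$,
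\begin{equation}\label{contour}
t^Ne^{t\Ac}U_0=\frac{N!}{2i\pi}\int_\Gamma e^{tz}\Rc(z)^{N+1}U_0\,dz,\qquad\Gamma=\Big\{i\tau+\frac1t-\frac cM\min(1,\abs\tau):\tau\in\R\Big\}.
\end{equation}
The part $\abs\tau\ge t^{\theta-1}$ contributes $O(t^Ce^{-ct^\theta/M})\nr{U_0}$, which is $O(t^{-\infty})\nr{U_0}$. The same is true for $v$. On the remaining part we have $\abs{e^{tz}}\le e$, $\abs{\arg z}\le3\pi/4$ and $t^{-1}+\abs\tau\lesssim\abs z\lesssim t^{\theta-1}$.

\stepp\emph{Averaging of the damping.} Let $r=\sqrt L$ and
\[
K(x)=\abs{S^{d-1}}^{-1}\big(\abs x^{-d}-r^{-d}\big)\,x\,\1_{B_r}(x),\qquad\text{so that}\quad\diver K=\delta_0-\abs{B_r}^{-1}\1_{B_r}.
\]
Then $a-\bar a=a'+\diver b$, where $a'=\abs{B_r}^{-1}\1_{B_r}*(a-\bar a)$ and $b=K*(a-\bar a)$. The sum $\sum_q\nr K_{L^1(q)}^2$ is $O(r)$ if $d=1$ and $O(\ln r)$ if $d\ge2$. We apply \eqref{hoeff} at the points of a grid of mesh $L^{-C}$ in $\T_L$. This is enough, because $a'$ and $b$ are H\"older continuous with constants polynomial in $L$. Almost surely for large $L$,
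\[
\nr{a'}_\infty\le r^{-d/2}\ln^2L,\qquad\nr b_\infty\le\max(1,r^{1-d/2})\ln^2L.
\]
On the remaining part of $\Gamma$ we therefore have
\begin{equation}\label{small}
\nr{a'}_\infty+\abs z^{1/2}\nr b_\infty+\abs z\lesssim t^{-\kappa}.
\end{equation}

\stepp\emph{Comparison of the resolvents.} As in \cite{MR}, we dilate the space variable by $\abs z^{1/2}$. Let $\hat z=z/\abs z$ and $\hat a=a(\abs z^{-1/2}\cdot)$. Then $\abs zP_0^{-1}$ and $\abs zP^{-1}$ become
\[
S_0=(-\D+\bar a\hat z)^{-1},\qquad S=(1+S_0V)^{-1}S_0,\qquad\text{where }V=\hat z(\hat a-\bar a+z).
\]
Let $1\le p\le q\le2$ with $\frac1p-\frac1q\le\frac1{2d}$. By Young's inequality, $S_0$ is uniformly bounded from $L^p$ to $W^{1,q}$. We write $(\diver b)\phi=\diver(b\phi)-b\cdot\nabla\phi$. By \eqref{small}, $S_0V$ is $O(t^{-\kappa})$ from $W^{1,q}$ to $L^q$ and from $H^1$ to $H^1$. It is also bounded from $L^q$ to $W^{1,q}$, so $(S_0V)^2$ is small on $L^q$. Hence $(1+S_0V)^{-1}$ is bounded on $L^q$ and on $H^1$. It follows that
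\begin{equation}\label{SS0}
S-S_0\quad\text{and}\quad S_0(\hat a+2z-\bar a)S_0\quad\text{are }O(t^{-\kappa})
\end{equation}
from $L^p$ to $L^q$ and from $L^2$ to $H^1$.

Let $N-2\le j\le N$. The derivative $\partial_z^jP^{-1}$ is equal to $(-1)^jj!\,P^{-1}((a+2z)P^{-1})^j$, plus similar products with at least $d+2$ and at most $j$ factors $P^{-1}$. All these products have enough factors to go from $L^1$ to $H^1$, and the shorter ones gain a power of $\abs z$. In the main term we use \eqref{SS0} to replace each $S$ by $S_0$, and then each $\hat a+2z$ by $\bar a$. Going back to the original variable, we get for $k\in\{0,1\}$
\[
\big\Vert\nabla^k\partial_z^j\big(P(z)^{-1}-P_0(z)^{-1}\big)\big\Vert_{L^1\to L^2}\lesssim t^{-\kappa}\abs z^{\frac d4+\frac k2-1-j}.
\]
Each resolvent alone satisfies this estimate without the factor $t^{-\kappa}$.

\stepp\emph{Conclusion.} Since $F$ and $u_0$ belong to $L^1$, \eqref{lapl} gives
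\[
\nr{\partial_z^N(\hat u-\hat v)}+\abs z^{-\frac12}\nr{\nabla\partial_z^N(\hat u-\hat v)}+\abs z^{-1}\nr{\partial_z^N(z\hat u-z\hat v)}\lesssim t^{-\kappa}\abs z^{\frac d4-1-N}\nr{U_0}.
\]
We have $N!\,\Rc^{N+1}U_0=(-\partial_z)^N(\hat u,z\hat u)$, so integration in \eqref{contour} gives the estimate of the theorem. The limit of $t^{d/2+1}E(t)$ is then computed from the heat kernel.\qed

\section{Related problems}\label{sec-related}

\subsection{Wave guides}

Let $\omega$ be a smooth, bounded and connected domain, and let $T$ be the (non-negative) Dirichlet or Neumann Laplacian on $\omega$. We consider the damped wave equation on $\R^d\times\omega$ with the corresponding boundary condition and the absorption index $a(x)$, which is constant on each section. The data are supported in $\abs x\le r_0$.

The component of $u$ along an eigenfunction of $T$ with eigenvalue $m^2$ solves \eqref{wave}. So Theorem \ref{th-heat} describes the transverse mean of $u$ in the Neumann case, and Theorems \ref{th-mean} and \ref{th-as} describe each of the other components. Let $u^\perp$ be the sum of the latter (thus $u^\perp=u$ in the Dirichlet case). Up to logarithms, its energy decays at the rate obtained in \cite{MR} for an asymptotically constant damping.

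\begin{theorem}
Let $k\ge1$. Almost surely there exists $C\ge0$ such that for all such solutions and $t\ge2$
\[
E(u^\perp;t)\le C\Big(\frac{(\ln t)^{2\beta}}t\Big)^kE(T^{k/2}u;0).
\]
\end{theorem}

\begin{proof}
We use Theorem \ref{th-res} with $\s_0=2$ and $n=(d+1)\ln L$, and $M$ is as in \eqref{as-res}. Let $m^2$ be a positive eigenvalue of $T$ and $P=P(i\tau)$. If $\abs\tau\ge2m$ we directly have $\abs\tau\nr\phi\le M\nr{P\phi}$. If $m/2\le\abs\tau\le2m$, we take $\s=1$ and use $\abs\tau\nr{a\phi}^2\le\alpha\nr{P\phi}\nr\phi$ to get
\[
\nr\phi\lesssim M\big(\nr{P\phi}+m\nr{a\phi}\big),\qquad\text{hence}\qquad\abs\tau\nr\phi\lesssim M^2m^2\nr{P\phi}.
\]
By Proposition \ref{prop-sg}, the energy of this component is multiplied by at most $Ce^{-ct/(Mm)^2}\lesssim(M^2m^2/t)^k$, uniformly in $m$. We sum over the components.
\end{proof}

\subsection{The Schr\"odinger equation with random traps}

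Our arguments also give the exponent of \cite{Par,KLM} for the continuous model in dimension $d\le3$. They are specific to the continuum, and we make no claim about lattice models.

\begin{theorem}
Let $d\le3$ and let $\psi_0\in H^2(\R^d)\setminus\{0\}$ have compact support. Let $\psi$ solve $i\partial_t\psi=-\D\psi-ia\psi$ with $\psi(0)=\psi_0$. There exist $c,C>0$ such that for $t$ large enough
\[
\exp\big(-Ct^{\frac d{d+3}}\big)\le\EE\big[\nr{\psi(t)}^2\big]\le\exp\big(-ct^{\frac d{d+3}}\big).
\]
\end{theorem}

\begin{proof}
For the lower bound we repeat Section \ref{sec-lower} with $\s=1$, $z_0=-i\z$, $J=\int\psi\f$ and $h(\xi)=\int\psi_0e^{x\cdot\xi}dx$. That argument does not use finite speed of propagation.

For the upper bound, $\psi(t)$ is bounded in $H^2$, so $\nr{\abs x\psi(t)}\lesssim t$. By the Duhamel formula, replacing $a$ by $a_L$ changes $\psi(t)$ by $O(t^2/L)$. Theorem \ref{th-res} with $\s=\pm1$ and Wei's theorem give
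\[
\EE\big[\nr{\psi(t)}^2\big]\lesssim e^{-ctn^{-3/d}}+L^de^{-n}+t^4L^{-2}.
\]
We take $n=t^{d/(d+3)}$ and $L$ of size $e^{n/(2d)}$.
\end{proof}

\appendix

\section{The gradient on a union of balls}\label{app-grad}

\begin{proof}[Proof of Lemma \ref{lem-grad}]
\stepp Let $\epsilon\in[0,1]$ and let $\theta$ be a unit vector. We first construct $\C^d$-valued functions $K$ and $K'$, bounded in the Schwartz class uniformly in $(\epsilon,\theta)$, such that $K$ is supported in $\{1\le y\cdot\theta\le2\}$ and
\begin{equation}\label{repr}
\nabla\phi(0)=\int K\phi+\int K'\,(\D+\epsilon)\phi
\end{equation}
for all $\phi\in L^2$ with spectrum in $\{\abs\xi\le2\}$.

We may assume $\theta=e_d$, and we write $y=(y',s)$. The functions $c_w(s)=\cos(s\sqrt w)$ and $s_w(s)=\sin(s\sqrt w)/\sqrt w$ are entire in $w$ and linearly independent on $(1,2)$. Inverting a weighted Gram matrix, we find $k_0(w,\cdot)$ and $k_1(w,\cdot)$ in $C_0^\infty(1,2)$, smooth in $w\in\R$, which form a dual family. Let $\psi\in C_0^\infty(\R^{d-1})$ be equal to $1$ for $\abs{\xi'}\le2$. We define $K$ by
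\[
\int K(y',s)e^{iy'\cdot\xi'}dy'=\psi(\xi')\big(i\xi'k_0(w,s),\,k_1(w,s)\big),\qquad w=\epsilon-\abs{\xi'}^2.
\]
The difference $e^{is\xi_d}-c_w(s)-i\xi_ds_w(s)$ is the product of $\xi_d^2-w=\abs\xi^2-\epsilon$ and a smooth function. For $\abs\xi\le2$ the same is then true of $\int K(y)e^{iy\cdot\xi}dy-i\xi$. This gives \eqref{repr}.

\stepp For \eqref{grad1} we write $u=u^\flat+u^\sharp$, where $\flat$ is the projection on the frequencies $\abs\xi\le2\mu$. By ellipticity, $\mu\nr{u^\sharp}+\nr{\nabla u^\sharp}\lesssim\mu^{-1}\nr g$.

Let $x\in B(p,1)\subset\Oc$, and write $p=x+h\theta$ with $0\le h<1$. If $y\cdot\theta\ge1$ and $\abs y^2\le\mu$, then
\[
\abs{x+y/\mu-p}^2\le h^2+(1-2h)/\mu<1,
\]
so $x+y/\mu\in\Oc$. We apply \eqref{repr} to $\phi(y)=u^\flat(x+y/\mu)$, with $\epsilon=\z/\mu^2$. Using the decay of $K$ for $\abs y^2\ge\mu$, we obtain
\[
\abs{\nabla u^\flat(x)}\lesssim\int\Big(\mu\1_\Oc\abs{u^\flat}+\mu^{-N}\abs{u^\flat}+\mu^{-1}\abs{g^\flat}\Big)(x+y/\mu)\,\frac{dy}{(1+\abs y)^{d+1}}.
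\]
Young's inequality gives \eqref{grad1}.

\stepp For \eqref{grad2} we cut at $\abs\xi^2=2\z$ instead. Then $\nr{\nabla^2u^\sharp}\lesssim\nr g$ and $\nr{\nabla^{2N}u^\flat}\lesssim\z^N\nr u$. If a $1$-cube $Q$ meets $\Oc$, then $\Oc\cap5Q$ contains a unit ball. By the Bramble-Hilbert lemma, there is a polynomial $\pi$ of degree less than $2N$ with
\[
\nr{u-\pi}_{H^1(5Q)}\lesssim\nr{\nabla^2u^\sharp}_{5Q}+\nr{\nabla^{2N}u^\flat}_{5Q}.
\]
By equivalence of norms, $\nr{\nabla\pi}_{5Q}\lesssim\nr\pi_{\Oc\cap5Q}$. We conclude by summing over $Q$.
\end{proof}

\section{A local control estimate}\label{app-control}

\begin{proof}[Proof of Lemma \ref{lem-control}]
We use the classical contradiction argument of \cite{Leb} (see also \cite[Appendix A]{MR}). After a translation, $Q$ is fixed. Let $\Oc'$ be the union of the balls $B(x,\frac34)$ for $x\in\frac1{4d}\Z^d$ within distance $\frac14$ of $\Pi$. This set is contained in $\Oc$ and contains every ball $B(p,\frac12)$. There are only finitely many possibilities for $\Oc'\cap11Q$, so we may fix this open set.

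If the estimate fails, there are sequences $u_j$ and $\z_j\ge0$ such that $\nr{u_j}_{5Q}=1$, $u_j$ is bounded in $L^2(11Q)$, and
\[
\nr{u_j}_{\Oc'\cap11Q}+\lambda_j^{-1}\nr{(-\D-\z_j)u_j}_{11Q}\to0.
\]
Assume first that $\z_j$ has a bounded subsequence. Then a subsequence of $u_j$ converges locally in the interior of $11Q$ to a non-zero solution of a Helmholtz equation which vanishes on an open set. This contradicts analyticity.

Otherwise $h_j=\z_j^{-1/2}\to0$ and $(-h_j^2\D-1)u_j=o(h_j)$. In the interior of $11Q$ the sequence is $h_j$-oscillating, and any of its semiclassical measures is supported in $\abs\xi=1$ and invariant along straight lines \cite[Chapter 5]{Zwo}. Such a measure vanishes over $\Oc'$. Since $Q$ is controlled, it vanishes over $7Q$. This contradicts $\nr{u_j}_{5Q}=1$.
\end{proof}

\end{document}
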